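\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{\mathsf{CA}}
\newcommand{\Df}{\mathsf{Df}}
\newcommand{\PEA}{\mathsf{PEA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RPEA}{\mathsf{RPEA}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\SNr}[2]{\mathbf{S}\mathfrak{Nr}_{#1}\CA_{#2}}
\newcommand{\SRa}[1]{\mathbf{S}\mathfrak{Ra}\CA_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
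\newcommand{\sU}{\mathsf{U}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cmp}{\mathbin{;}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\im}{im}

\title{Bare canonicity throughout the neat embedding hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every ordinal $\alpha\geq3$ and finite $m\geq1$, the variety $\SNr\alpha{\alpha+m+1}$ cannot be defined within $\SNr\alpha{\alpha+m}$ by canonical first-order sentences together with equations in a bounded number of variables. The same holds for $\RCA_\alpha$, so these varieties are barely canonical in all dimensions from three upwards. Companion results cover diagonal-free and quasi-polyadic algebras, and all classes of relation algebras between $\RRA$ and $\RA_5$. We also show that $\RA_5$, $\SRa5$ and $\SNr n{n+2}$ (finite $n\geq3$) are not closed under completions. The algebras are built from graphs by a rainbow-style construction.
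\end{abstract}

\section{Introduction}

Every boolean algebra with operators (BAO) embeds in its \emph{canonical extension}, a complete atomic algebra built on its ultrafilters \cite{JT}. A class of BAOs is \emph{canonical} if it contains the canonical extensions of its members, and a first-order sentence is canonical if its BAO models form such a class. A common way to see that a variety is canonical is to axiomatise it by canonical equations, but this is not always possible. Hodkinson and Venema \cite{HV} showed that the canonical variety $\RRA$ of representable relation algebras needs infinitely many non-canonical sentences in each of its first-order axiomatisations. Bulian and Hodkinson \cite{BH} called such a class \emph{barely canonical}. They proved that the representable diagonal-free, cylindric, polyadic and polyadic equality algebras of each finite dimension $n\geq3$ form barely canonical varieties. They asked whether this remains true in infinite dimensions, and for the varieties $\SNr n{n+m}$ and $\SRa n$ that approximate the representable algebras.

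Our aim is to answer these questions in a strong form. The main result, Theorem~\ref{thm:main}, says that for all $\alpha\geq3$, $1\leq m<\omega$ and $k<\omega$,
\begin{quote}
\emph{some algebra in $\SNr\alpha{\alpha+m}\setminus\SNr\alpha{\alpha+m+1}$ satisfies every canonical sentence true in $\RCA_\alpha$, and has only representable $k$-generated subalgebras.}
\end{quote}
So infinitely many non-canonical axioms are needed at every single step of the chain
\[
\SNr\alpha{\alpha+1}\supseteq\SNr\alpha{\alpha+2}\supseteq\cdots\supseteq\RCA_\alpha .
\]
They do not fall under finitely many schemas, and if they are equations then they use unboundedly many variables. Theorem~\ref{thm:df} extends the main theorem of \cite{BH} to all dimensions and all its signatures, with finitely many schemas in place of finitely many axioms. Theorem~\ref{thm:ra} treats relation algebras, and shows that $\RA_n$ and $\SRa n$ are barely canonical for all finite $n\geq5$. The thresholds cannot be lowered. Indeed, $\RA_4=\SRa4$ is the finitely axiomatisable variety of all relation algebras, and for finite $n$, $\SNr n{n+1}$ is finitely axiomatisable by a result of Andr\'eka (reported in \cite{SA15}).

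Several earlier results are close to ours. Andr\'eka \cite{And} proved that $\RCA_\alpha$ and $\SNr\alpha{\alpha+m}$ ($m\geq2$) have no universal axiomatisation in finitely many variables; J\'onsson \cite{Jon} had shown this for equational axiomatisations of $\RRA$. A combination of Andr\'eka's theorem with bare canonicity, for $\RCA_n$ with $n$ finite, is stated in \cite[Theorem 2.23]{SA13}; we do not use it. Hirsch, Hodkinson and Maddux \cite{HHM} showed that the chain above is strictly decreasing for finite $\alpha$. Its steps are not finitely axiomatisable \cite[Chapter 15]{HHbook}, nor axiomatisable by finitely many schemas when $\alpha$ is infinite \cite{HS}. Hodkinson \cite{Hod} proved that $\RRA$ and $\RCA_n$ are not closed under completions. This was extended to $\RA_n$ and $\SRa n$ for $n\geq6$ in \cite[Chapter 17]{HHbook}, and to $\SNr n{n+m}$ for $m\geq3$ by Sayed Ahmed \cite{SA14}, who also addresses Sahlqvist axiomatisations of $\RCA_\omega$. To our knowledge the cases $\RA_5$, $\SRa5$ and $\SNr n{n+2}$ have remained open. Theorem~\ref{thm:compl} settles them.

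Here is the idea of the proof. As in \cite{HV,HH09,BH}, we build algebras from graphs so that a large chromatic number makes many representability axioms true. The inverse systems of \cite{HV} then produce an algebra that satisfies any given canonical axioms, although its graph has small chromatic number. In \cite{BH}, this algebra is shown to be non-representable by Ramsey's theorem, which uses a number of points growing with the chromatic number. We need an argument with a fixed number of points. So we design new algebras in which certain edges are forced to carry graph nodes as labels, using a device from the rainbow construction \cite{HH97,HHbook}. The pigeonhole principle can then be applied to elements of the algebra, as in \cite{And,HHM}, and it gives a contradiction with exactly $m+1$ extra dimensions. Andr\'eka's method of splitting atoms \cite{And} controls the number of variables. The contradiction involves only three of the original dimensions, so compactness carries it to infinite dimensions, in the spirit of Monk \cite{Monk}.

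\paragraph{Layout of paper}
Section~\ref{sec:prelim} collects the definitions and known results that we use. The algebras are constructed in Section~\ref{sec:alg}. We locate them in the neat embedding hierarchy in Section~\ref{sec:neat}, and study their representability in Section~\ref{sec:rep}. Section~\ref{sec:ra} gives a separate construction for relation algebras. The main theorems are proved in Section~\ref{sec:app}, and Section~\ref{sec:end} mentions what is left open.

\paragraph{Notation}
An ordinal is the set of smaller ordinals, ${}^FU$ is the set of maps from $F$ to $U$, and $\im s$ is the image of a map $s$. For tuples, $s\equiv_is'$ means that $s_j=s'_j$ for all $j\neq i$. Graphs are non-empty and undirected, and \emph{may have loops}. The chromatic number $\chi(\Gamma)$ is the least finite number of independent sets covering $\Gamma$, or $\infty$ if there is none; so a loop makes it $\infty$. Complete graphs have no loops, and $\sqcup$ denotes disjoint union.

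\section{Algebras of relations}\label{sec:prelim}

\subsection{Signatures and representations}

Let $\alpha\geq3$ be an ordinal. The signature $L_{\Df_\alpha}$ consists of the boolean operations and unary symbols $c_i$ ($i<\alpha$). Adding constants $d_{ij}$ gives $L_{\CA_\alpha}$. Adding also a unary symbol $s_\sigma$ for each $\sigma:\alpha\to\alpha$ moving only finitely many points gives $L_{\PEA_\alpha}$. For infinite $\alpha$ this is the quasi-polyadic equality signature. The \emph{set algebra} on a non-empty set $U$ is the power set of ${}^\alpha U$, with
\begin{gather*}
c_iX=\{s\mid s\equiv_is'\text{ for some }s'\in X\},\\
d_{ij}=\{s\mid s_i=s_j\},\qquad s_\sigma X=\{s\mid s\circ\sigma\in X\}.
\end{gather*}
For $L_{\Df_\alpha}\subseteq L\subseteq L_{\PEA_\alpha}$, the class $\RL$ of \emph{representable} $L$-algebras consists of those that embed in products of $L$-reducts of set algebras. (In the diagonal-free case one may allow a different base set in each coordinate. Pulling back along surjections from a common set shows that this gives the same class.) For $L_{\CA_\alpha}$ and $L_{\PEA_\alpha}$ we write $\RCA_\alpha$ and $\RPEA_\alpha$. Both are varieties \cite{HMT2,ST,Nem}.

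The \emph{indices} of $c_i$ and $d_{ij}$ are their subscripts, and those of $s_\sigma$ are the points moved by $\sigma$ and their images. An \emph{instance} of a sentence is obtained by renaming its indices by a permutation of $\alpha$. An equation has \emph{size at most $k$} if it has at most $k$ subterms and at most $k$ indices.

\subsection{Neat reducts}

$\CA_\alpha$ is the variety of cylindric algebras of dimension $\alpha$ \cite{HMT1}. Call $x$ \emph{$i$-closed} if $c_ix=x$. If $\B\in\CA_\beta$ and $\beta\geq\alpha$, the elements that are $i$-closed whenever $\alpha\leq i<\beta$ form a $\CA_\alpha$, written $\mathfrak{Nr}_\alpha\B$. The algebras that embed in these form a canonical variety $\SNr\alpha\beta\supseteq\RCA_\alpha$ \cite[\S\S2.6, 2.7]{HMT1}.

Put $s^i_jx=c_i(d_{ij}\cdot x)$ for $i\neq j$, and $s^i_ix=x$. The following hold in cylindric algebras \cite[\S1.5]{HMT1}.
\begin{enumerate}
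\item[(S1)] $s^i_j$ is a boolean endomorphism that fixes $i$-closed elements, and $s^i_jd_{il}=d_{jl}$ for $l\neq i$.
\item[(S2)] If $i\neq j$ then $s^i_jx$ is $i$-closed. Also, $s^i_j$ commutes with $c_l$ if $l\neq i,j$, and with $s^k_l$ if $i,j,k,l$ are distinct.
\item[(S3)] If $x$ is $j$-closed and $i\neq j,l$, then $s^j_ls^i_jx=s^i_lx$ and $c_js^i_jx=c_ix$.
\item[(S4)] $d_{jl}\cdot s^i_jx=d_{jl}\cdot s^i_lx$.
\end{enumerate}

\begin{fact}[{Johnson \cite[Theorem 1.8(i)]{Joh}}]\label{fact:johnson}
Let $\A\in\CA_3$ be generated by elements each of which is $i$-closed for some $i<3$. If the diagonal-free reduct of $\A$ is representable, then $\A\in\RCA_3$.
\end{fact}

\subsection{Atom structures and canonicity}

We use standard duality \cite[Chapter 5]{BRV}. An atom structure $\St$ has a complex algebra $\St^+$, consisting of all its subsets. Taking preimages under a surjective p-morphism (bounded morphism) $\St\to\St'$ embeds $\St'^+$ in $\St^+$. The canonical extension of $\B$ is written $\B^\sigma$. Canonical extensions commute with reducts, and any BAO can be expanded by zero operators. So whether a sentence is canonical does not depend on the signature in which we regard it.

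A map $f$ between graphs is a \emph{p-morphism} if, for each node $p$, it maps the set of neighbours of $p$ onto the set of neighbours of $f(p)$. Inverse systems will be indexed by $\omega$ and will have surjective p-morphisms as their maps. Relations in an inverse limit are defined coordinatewise.

\begin{fact}[{Goldblatt \cite{Gol}; see \cite[\S8.2]{BH}}]\label{fact:dual}
If $(\St_s)$ is an inverse system of finite atom structures, then $(\varinjlim\St_s^+)^\sigma\cong(\varprojlim\St_s)^+$.
\end{fact}

\begin{fact}[{Hodkinson and Venema \cite[Lemma 4.1]{HV}; see \cite[\S8.2]{BH}}]\label{fact:hv}
For each finite $b\geq2$ there is an inverse system $(\Delta_s)$ of finite graphs such that $\chi(\Delta_s)=b$ for all $s$ and $\chi(\varprojlim\Delta_s)=2$.
\end{fact}

\section{Algebras from graphs}\label{sec:alg}

In Sections \ref{sec:alg}--\ref{sec:rep}, $n\geq3$ and $m\geq1$ are integers, $I$ and $J$ are non-empty finite sets, and $\Gamma$ is a graph. Following \cite{HH09}, we join several copies of $\Gamma$: the graph $\Gamma^*$ consists of $m+2$ disjoint copies of $\Gamma$, with all edges between different copies. Thus $\chi(\Gamma^*)\leq(m+2)\chi(\Gamma)$.

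\subsection{Patterns and bundles}

\begin{definition}\label{def:pattern}
A \emph{pattern} is a set of nodes, each having one of the sorts $\sA,\sB,\sC,\sU_1,\ldots,\sU_m$, with the data below. The letters $a,b,c$ denote nodes of sorts $\sA,\sB,\sC$, and $u$ denotes a node of some sort $\sU_i$.
\begin{enumerate}
\item Some pairs of the forms $\{a,c\},\{a,u\},\{b,c\},\{b,u\}$ are \emph{linked}. A node \emph{spans} $(a,b)$ if it is linked to both $a$ and $b$.
\item Each linked pair $\{a,c\}$ has a \emph{shade} in $I$. Each triple $(a,b,c)$ such that $c$ spans $(a,b)$ has a \emph{tint} in $J$. This shade and tint make up the \emph{colour} of $c$ over $(a,b)$, an element of $I\times J$.
\item Each pair $\{u,c\}$ has a \emph{label} $\lambda(u,c)\in\{w_\sA,w_\sB\}\cup\Gamma^*$. Each pair $\{c,c'\}$ with $c\neq c'$ has a label $\lambda(c,c')\in\{w_\sA,w_\sB,e_1,\ldots,e_m\}$.
\end{enumerate}
We require:
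\begin{enumerate}
\item[(P1)] two nodes linked to a common node of sort $\sA$ do not have label $w_\sA$, and likewise for $\sB$ and $w_\sB$;
\item[(P2)] if $u$ has sort $\sU_i$, $\lambda(c,c')=e_i$, and $\lambda(u,c),\lambda(u,c')\in\Gamma^*$, then $\lambda(u,c)$ and $\lambda(u,c')$ are adjacent in $\Gamma^*$.
\end{enumerate}
\end{definition}

We call $w_\sA,w_\sB$ \emph{white}, and labels in $\Gamma^*$ \emph{graph labels}. Each condition concerns three nodes. Any pattern can be extended by \emph{isolated} nodes of any sorts, which have no links and have $w_\sA$ on all their labelled pairs.

Patterns are suited to dimension three. We use the other $n-3$ dimensions as parameters.

\begin{definition}
A \emph{bundle} is a set $N$ of nodes, each having one of the above sorts or one of the sorts $\sQ_3,\ldots,\sQ_{n-1}$, with the following data. Nodes of the latter sorts are \emph{parameters}, and the rest form the \emph{core}. A \emph{parameter tuple} is a tuple $\pi=(\pi_3,\ldots,\pi_{n-1})$ in which $\pi_i$ has sort $\sQ_i$. For each parameter tuple $\pi$, we are given a pattern on the core, with the given sorts, called the \emph{fibre} at $\pi$.
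\end{definition}

If $n=3$, there is just one parameter tuple, the empty one, and a bundle is a pattern. Every subset of a bundle is a bundle in the obvious way.

\subsection{Atom structures from graphs}

For a finite set $F$ and a tuple $s\in{}^FN$ in a bundle $N$, the \emph{type} $\tp(s)$ is the isomorphism type of the bundle $\im s$ together with its enumeration $s$. We call it an \emph{$F$-type}. Types can be restricted to subsets of $F$.

\begin{definition}
Let $\At(\Gamma)$ be the set of $n$-types, also called \emph{atoms}. The \emph{$i$-face} of an atom is its restriction to $n\setminus\{i\}$. Put $x\equiv_iy$ if $x,y$ have the same $i$-face, and put $\tp(s)^\sigma=\tp(s\circ\sigma)$ for $\sigma:n\to n$. The algebra $\A(\Gamma)=\At(\Gamma)^+$ consists of all sets of atoms, with
\begin{gather*}
c_iX=\{x\mid x\equiv_iy\text{ for some }y\in X\},\\
d_{ij}=\{\tp(s)\mid s_i=s_j\},\qquad s_\sigma X=\{x\mid x^\sigma\in X\}.
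\end{gather*}
We write $\A(\Gamma,I,J)$ when $I,J$ need to be shown.
\end{definition}

\begin{lemma}\label{lem:functor}
$\At(\Gamma)$ is finite when $\Gamma$ is. Surjective p-morphisms $\Gamma\to\Delta$ induce, functorially, surjective p-morphisms $\At(\Gamma)\to\At(\Delta)$. Also, $\At$ commutes with inverse limits and ultraproducts.
\end{lemma}

\begin{proof}
A graph label needs two core nodes and a parameter tuple, so $n-1$ nodes in all. Hence a face has at most one graph label. An atom has at most two: these occur with three core nodes and one parameter tuple, or with two core nodes and two parameter tuples. Call the rest of the information in an atom its \emph{shape}. There are finitely many shapes. The only restriction on the graph labels is that, for certain shapes, the two labels must be adjacent. The relations of $\At(\Gamma)$ are determined by shapes and by equalities between graph labels. As $\Gamma\mapsto\Gamma^*$ commutes with inverse limits and ultraproducts, the first and last assertions follow.

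A surjective p-morphism $\Gamma\to\Delta$ induces one $f:\Gamma^*\to\Delta^*$, acting on each copy. Applying $f$ to graph labels gives $\hat f:\At(\Gamma)\to\At(\Delta)$. This map preserves $\equiv_i$, preserves and reflects diagonals, and commutes with each $-^\sigma$. Given an atom $y$ of $\At(\Delta)$ and a preimage of one of its graph labels, we can lift the other label, if any, keeping adjacency where it is required. So $\hat f$ is surjective. If $y\equiv_i\hat f(x)$, begin by lifting the graph label in the $i$-face of $y$, if any, to that of $x$. We obtain $x'\equiv_ix$ with $\hat f(x')=y$. So $\hat f$ is a p-morphism.
\end{proof}

\section{Neat embeddings}\label{sec:neat}

Here we show that $\A(\Gamma)$ always admits $m$ extra dimensions, and that it does not admit $m+1$ when there are many colours compared with $\chi(\Gamma)$.

\subsection{Amalgamation}

\begin{lemma}\label{lem:amalg}
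Let $F,G\subseteq n+m$ with $|G\setminus F|\leq1$. An $F$-type and a $G$-type that agree on $F\cap G$ are restrictions of a single $(F\cup G)$-type.
\end{lemma}

\begin{proof}
First let $S\cup\{x\}$ and $S\cup\{y\}$ be patterns agreeing on $S$, where $x,y\notin S$ are distinct and $|S|\leq m+1$. We extend both to a pattern on $S\cup\{x,y\}$. Do not link $x$ to $y$, and choose any missing tints arbitrarily. If $\{x,y\}$ needs no label, then (P1) and (P2) hold. If $x,y$ both have sort $\sC$, each node of $S$ excludes at most one of the $m+2$ labels for $\{x,y\}$, so some label remains. If $\{x,y\}=\{u,c\}$, take $\lambda(u,c)$ from a copy of $\Gamma$ containing none of the labels $\lambda(u,c')$ for $c'\in S$. It is not white, and it is adjacent to all of those labels that lie in $\Gamma^*$.

The same amalgamation is possible for bundles with $|S|\leq n+m-2$. If $x,y$ are both in the core, every parameter tuple lies in $S$. If there is one, the core of $S$ has at most $m+1$ nodes, and we amalgamate each fibre as above. If $x$ is a parameter, the fibres at tuples not containing $x$ are given by $S\cup\{y\}$. Each other fibre is prescribed at most by $S\cup\{x\}$, and we complete it with isolated nodes. The case where $y$ is a parameter is symmetric.

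Now realise the two types by tuples $s,t$ that agree on $F\cap G$, with $\im s\cap\im t$ equal to the image $S$ of $F\cap G$. If $\im t=S$, there is nothing to do. Otherwise $\im t=S\cup\{y\}$ and $|\im s|\leq n+m-1$. Add the nodes of $\im s\setminus S$ to $S\cup\{y\}$ one at a time, using the previous paragraph.
\end{proof}

\begin{proposition}\label{prop:neat}
The cylindric reduct of $\A(\Gamma)$ is in $\SNr n{n+m}$.
\end{proposition}

\begin{proof}
Let $\B$ be the algebra of all sets of $(n+m)$-types, with $c_i$ and $d_{ij}$ defined as before. Lemma~\ref{lem:amalg}, applied to the complements of $\{i\}$ and $\{j\}$, shows that the equivalence relations $\equiv_i$ and $\equiv_j$ commute. The remaining cylindric axioms concern diagonals. They hold because, for $i\neq j$, each $\equiv_i$-class contains exactly one type in $d_{ij}$, obtained by replacing the $i$th entry by the $j$th. So $\B\in\CA_{n+m}$.

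Send $X\in\A(\Gamma)$ to the set of $(n+m)$-types whose restrictions to $n$ are in $X$. This is a boolean embedding into $\mathfrak{Nr}_n\B$ that preserves diagonals. It preserves $c_i$ by Lemma~\ref{lem:amalg}, with $F=(n+m)\setminus\{i\}$ and $G=n$.
\end{proof}

\subsection{Obstructions}

For a $2$-closed element $R$ and $i<j$, write $R^{ij}=s^0_is^1_jR$. If $R$ is thought of as a binary relation, $R^{ij}$ says that it holds between coordinates $i$ and $j$.

\begin{definition}
Let $1\leq r<\omega$. An \emph{$r$-obstruction} in an algebra with the operations of $L_{\CA_3}$ consists of $2$-closed elements $f,g,w,f_i,g_i,e_i,y_{il}$ ($1\leq i\leq m$, $l<r$) and elements $t_j$ ($j\leq r^m$), such that for all $i,l$:
\begin{enumerate}
\item[(O1)] $\prod_ic_2(f_i^{02}\cdot g_i^{12})\cdot\prod_jc_2t_j\neq0$;
\item[(O2)] the $t_j$ are pairwise disjoint and lie below $f^{02}\cdot g^{12}$;
\item[(O3)] $f_i^{01}\cdot f^{02}\leq w^{12}+\sum_ly_{il}^{12}$ and $g_i^{01}\cdot g^{02}\cdot w^{12}=0$;
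\item[(O4)] $f^{01}\cdot f^{02}\leq d_{12}+w^{12}+\sum_ie_i^{12}$ and $g^{01}\cdot g^{02}\cdot w^{12}=0$;
\item[(O5)] $y_{il}^{01}\cdot y_{il}^{02}\cdot e_i^{12}=0$.
\end{enumerate}
It is \emph{flat} if each $t_j$ is the product of a $0$-closed element and a $1$-closed element.
\end{definition}

The existence of an $r$-obstruction, or of a flat one, is expressed by a first-order $L_{\CA_3}$-sentence that depends only on $r$ and $m$.

\begin{lemma}\label{lem:hasobs}
If $\chi(\Gamma^*)\leq r$ and $|I\times J|>r^m$, then $\A(\Gamma)$ has an $r$-obstruction. If also $|J|=1$, it has a flat one.
\end{lemma}

\begin{proof}
Cover $\Gamma^*$ by independent sets $V_l$ ($l<r$), and choose distinct colours $\kappa_j$ ($j\leq r^m$). Each element will be the set of types of those tuples $s$ for which $(s_3,\ldots,s_{n-1})$ is a parameter tuple and the following holds in its fibre.
\begin{itemize}
\item $f$ (respectively, $f_i$): $s_0$ has sort $\sA$ and is linked to $s_1$, which has sort $\sC$ (respectively, $\sU_i$).
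\item $g$ and $g_i$: the same, with $\sB$ in place of $\sA$.
\item $w$: $\lambda(s_0,s_1)=w_\sB$.
\item $e_i$: $\lambda(s_0,s_1)=e_i$.
\item $y_{il}$: $s_0$ has sort $\sU_i$, $s_1$ has sort $\sC$, and $\lambda(s_0,s_1)\in V_l$.
\item $t_j$: $s_0,s_1,s_2$ have sorts $\sA,\sB,\sC$, and $s_2$ spans $(s_0,s_1)$ with colour $\kappa_j$.
\end{itemize}
In $\A(\Gamma)$, the operation $s^i_j$ acts by replacing the $i$th entry of a tuple by the $j$th, so the superscripts have their intended meaning. Now (O2) is clear, (O3) and (O4) follow from (P1), and (O5) follows from (P2). A pair $(a,b)$ carries no data, and it can be spanned by a node of any sort $\sU_i$, or by a node of sort $\sC$ of any colour. So the type of a tuple $(a,b,b,\pi_3,\ldots,\pi_{n-1})$ lies in the product in (O1).

If $|J|=1$, then $t_j$ is the product of $g^{12}$ and the $1$-closed element saying that $s_0$ has sort $\sA$ and is linked to $s_2$ with the shade of $\kappa_j$.
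\end{proof}

\begin{proposition}\label{prop:obs}
Let $\alpha\geq3$ and $\A\in\CA_\alpha$. If $\A$ has an $r$-obstruction, then $\A\notin\SNr\alpha{\alpha+m+1}$. If it has a flat one, its diagonal-free reduct is not representable.
\end{proposition}

\begin{proof}
Suppose that $\A\subseteq\mathfrak{Nr}_\alpha\B$ with $\B\in\CA_{\alpha+m+1}$. Keep only the indices $0,1,2,\alpha,\ldots,\alpha+m$, and renumber them. We obtain a $\CA_{m+4}$ containing the obstruction, whose members are $l$-closed for all $l\geq3$. We work in this algebra.

For $i<j<l$, consider the boolean endomorphism $[ijl]=s^0_is^1_js^2_l$. For $2$-closed $R$, (S1)--(S3) give
\begin{align*}
[ijl]R^{01}&=s^0_is^1_jR=R^{ij},\\
[ijl]R^{02}&=s^0_is^1_js^1_lR=R^{il},\\
[ijl]R^{12}&=s^0_is^1_js^0_1s^1_lR=s^0_is^0_js^1_lR=R^{jl},
\end{align*}
and $[ijl]d_{12}=d_{jl}$. So (O3)--(O5) remain true when $0,1,2$ are replaced by any $i<j<l$, and $s^2_lt_j\leq f^{0l}\cdot g^{1l}$ for all $l\geq2$.

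Let $\mu=m+2$ and $\nu=m+3$. For $1\leq i\leq m$ put
\[
F_i=f_i^{0,i+1}\cdot g_i^{1,i+1}=s^2_{i+1}(f_i^{02}\cdot g_i^{12}),
\qquad\text{and let}\qquad z=\prod_iF_i\cdot\prod_jc_2t_j .
\]
By (S2), $F_i$ is $l$-closed for all $l\geq2$ other than $i+1$. By (S3), $c_{i+1}F_i=c_2(f_i^{02}\cdot g_i^{12})$. So $c_2\cdots c_{m+1}z$ is the product in (O1), and $z\neq0$. Also, $z$ is $\mu$-closed.

For $j\leq r^m$, $\varphi:\{1,\ldots,m\}\to r$ and $l\in\{\mu,\nu\}$, put
\[
v^l_{j\varphi}=s^2_lt_j\cdot\prod_iy_{i\varphi(i)}^{i+1,l}.
\]
Using the two halves of (O3) at $(0,i+1,\mu)$ and $(1,i+1,\mu)$ respectively, we get $z\cdot s^2_\mu t_j\leq\sum_\varphi v^\mu_{j\varphi}$. Since $c_\mu(z\cdot s^2_\mu t_j)=z\cdot c_2t_j=z$, it follows that
\[
0\neq z\leq\prod_j\sum_\varphi c_\mu v^\mu_{j\varphi}.
\]
There are $r^m+1$ values of $j$ and only $r^m$ of $\varphi$. By distributivity and the pigeonhole principle, there are $\varphi$ and $j\neq j'$ with $c_\mu v^\mu_{j\varphi}\cdot c_\mu v^\mu_{j'\varphi}\neq0$.

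Each $v^\mu$ is $\nu$-closed and each $v^\nu$ is $\mu$-closed. By (S1)--(S3), $s^\mu_\nu v^\mu_{j'\varphi}=v^\nu_{j'\varphi}$, and hence $c_\mu v^\mu_{j'\varphi}=c_\nu v^\nu_{j'\varphi}$. So for $v=v^\mu_{j\varphi}\cdot v^\nu_{j'\varphi}$ we have
\[
c_\mu c_\nu v=c_\mu v^\mu_{j\varphi}\cdot c_\nu v^\nu_{j'\varphi}\neq0 .
\]
However, $v\leq f^{0\mu}\cdot f^{0\nu}\cdot g^{1\mu}\cdot g^{1\nu}$. So (O4) at $(0,\mu,\nu)$ and $(1,\mu,\nu)$ gives $v\leq d_{\mu\nu}+\sum_ie_i^{\mu\nu}$. By (O5) at $(i+1,\mu,\nu)$, $v$ is disjoint from each $e_i^{\mu\nu}$. Thus, by (S4),
\[
v\leq d_{\mu\nu}\cdot s^2_\mu t_j\cdot s^2_\nu t_{j'}\leq s^2_\mu(t_j\cdot t_{j'})=0,
\]
a contradiction.

Finally, suppose that the obstruction is flat and the diagonal-free reduct of $\A$ is representable. Fixing the other coordinates shows that the $L_{\Df_3}$-reduct is representable too. The $L_{\CA_3}$-subalgebra generated by all elements that are $0$-, $1$- or $2$-closed contains the obstruction. By Fact~\ref{fact:johnson} it is in $\RCA_3\subseteq\SNr3{m+4}$, contrary to the first part.
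\end{proof}

\section{Chromatic number and representability}\label{sec:rep}

\subsection{A large clique implies representability}

Let $M=|I\times J|+1$. An \emph{$M$-clique} in a graph is a sequence $(q_i\mid i<M)$ with $q_i$ adjacent to $q_j$ whenever $i\neq j$. A loop gives a constant $M$-clique. In this subsection \emph{we assume that $\Gamma$ has an $M$-clique}. Then every node of $\Gamma^*$ is a term of an $M$-clique of $\Gamma^*$, since the other terms can be taken from another copy of $\Gamma$.

\begin{definition}
In a pattern, let $C(a,b)$ be the set of nodes of sort $\sC$ spanning $(a,b)$. The pattern is \emph{good} if for all $a,b$:
\begin{enumerate}
\item[(G1)] $|C(a,b)|$ is at most one more than the number of colours that its members have over $(a,b)$; in particular, $|C(a,b)|\leq M$;
\item[(G2)] for each $u$ spanning $(a,b)$, there are an $M$-clique $(q_i)$ of $\Gamma^*$ and an injection $\iota:C(a,b)\to M$ with $\lambda(u,c)=q_{\iota(c)}$ for all $c\in C(a,b)$.
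\end{enumerate}
A bundle is good if all its fibres are.
\end{definition}

Patterns with at most three nodes are good, and adding isolated nodes preserves goodness. Unions of chains preserve it too, since each $C(a,b)$ has bounded size.

\begin{lemma}\label{lem:ext}
Let $N$ be a good bundle and $S\subseteq N$ with $|S|\leq n-1$. Let $Q$ be a bundle on $S\cup\{z\}$, where $z\notin N$, agreeing with $N$ on $S$. Then $Q$ embeds in a good extension of $N$ by a map that fixes $S$.
\end{lemma}

\begin{proof}
We first treat patterns, so that $|S|\leq2$. We try to extend $N$ and $Q$ to a good pattern on $N\cup\{z\}$, linking $z$ to nothing outside $S$. Any missing tints are chosen arbitrarily.

\emph{Case 1: $z$ has sort $\sA$ or $\sB$.} No new labels are needed, and (P1) and (P2) are inherited from $N$ and $Q$. Only nodes of $S$ can span a new pair $(a,b)$, so (G1) holds. If some $u$ spans such a pair, then $C(a,b)$ has at most one member $c$, and $\lambda(u,c)\in\Gamma^*$ by (P1). This label lies in an $M$-clique, so (G2) holds.

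\emph{Case 2: $z$ has another sort and spans no pair in $Q$.} If $z$ has no link to a node of sort $\sA$, use $w_\sA$ for all missing labels. Otherwise $z$ has no link to a node of sort $\sB$, and we use $w_\sB$. This respects (P1). A triple containing $z$ and a node outside $S$ cannot violate (P2), since the label between these two, if there is one, is white. Goodness is unaffected.

\emph{Case 3: $S=\{a,b\}$ and $z$ spans $(a,b)$.} If $x\in N$ does not span $(a,b)$ and $\{z,x\}$ needs a label, use $w_\sA$ if $x$ is not linked to $a$, and $w_\sB$ otherwise. The other new labels will not be white, so (P1) will hold. Also, (P2) needs checking only on triples of nodes that all span $(a,b)$.

If $z$ has sort $\sU_i$, use (G1) to label the pairs $\{z,c\}$, for $c\in C(a,b)$, by terms of an $M$-clique with distinct indices. This gives (P2) and (G2).

Suppose that $z$ has sort $\sC$. If some $c\in C(a,b)$ has the same colour as $z$, then $Q$ already embeds in $N$ over $S$, by $z\mapsto c$, and we add nothing. Otherwise, adding $z$ to $C(a,b)$ preserves (G1), so there were fewer than $M$ members before. For each $u$ spanning $(a,b)$, let $\lambda(u,z)=q_i$, where $(q_i)$ and $\iota$ are given by (G2) and $i\notin\im\iota$. Put $\lambda(z,c)=e_1$ for $c\in C(a,b)$. Then (P2) and (G2) hold.

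Now consider bundles. Suppose that $z$ is a core node. If a parameter tuple $\pi$ lies in $S$, then $S$ has at most two core nodes, and we treat the fibre at $\pi$ as above. In the other fibres we add $z$ as an isolated node. We decline to add $z$ to a fibre only when $S$ has two core nodes. In that event $S$ consists of these and $\pi$, so $Q$ has just one fibre, and $Q$ already embeds in $N$ over $S$.

If $z$ is a parameter, we must supply the fibres at tuples containing $z$. Each fibre of $Q$ has at most three nodes and so is good. We complete these with isolated nodes, and make the remaining new fibres out of isolated nodes.
\end{proof}

\begin{proposition}\label{prop:rep}
If $\Gamma$ has an $M$-clique, and in particular if it has a loop, there is a bundle $N$ in which every atom is the type of a tuple and
\begin{itemize}
\item[$(*)$] whenever $s\in{}^nN$, $x\in\At(\Gamma)$ and $x\equiv_i\tp(s)$, there is $s'\equiv_is$ in ${}^nN$ with $\tp(s')=x$.
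\end{itemize}
Hence $\A(\Gamma)\in\RPEA_n$.
\end{proposition}

\begin{proof}
Starting from the empty bundle, iterate Lemma~\ref{lem:ext} transfinitely, taking unions at limits. We obtain a bundle $N$ in which, for every $S\subseteq N$ with $|S|\leq n-1$, every one-node extension of $S$ embeds over $S$. Adding nodes one at a time shows that every atom is realised. Property $(*)$ follows by taking $S=\{s_j\mid j\neq i\}$; if $x\in d_{ij}$ for some $j\neq i$, we simply put $s'_i=s_j$. The map $X\mapsto\{s\in{}^nN\mid\tp(s)\in X\}$ is then an embedding of $\A(\Gamma)$ in the set algebra on $N$.
\end{proof}

\subsection{Large chromatic number implies many equations}

The bound in the next result is independent of $n$, $I$ and $J$. This will matter in infinite dimensions.

\begin{proposition}\label{prop:chrom}
Let $\varepsilon$ be an equation of size at most $k$ that is valid in $\RPEA_n$. If $\chi(\Gamma)>b(k):=2^{m(m+2)k\cdot k!}$, then $\A(\Gamma)\models\varepsilon$.
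\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rep} we may assume that $\Gamma$ has no loop. Suppose that $\varepsilon$ fails in $\A(\Gamma)$ under some assignment. Let $\Sigma$ be the set of values of its subterms, let $x_0$ be an atom in the value of exactly one side, and let $D$ be the set of indices of $\varepsilon$. Call a tuple or face \emph{relevant} if its entries at positions outside $D$ have the same sorts as in $x_0$.

Consider a relevant $i$-face with $i\in D$ that has a graph label. Its $n-1$ entries have the sorts $\sU_j,\sC,\sQ_3,\ldots,\sQ_{n-1}$ in some order, for some $j$. It is determined by $i$, $j$, this order, a copy of $\Gamma$ in $\Gamma^*$, and a node $p\in\Gamma$. Apart from $p$, there are at most $m(m+2)k!$ possibilities. Put $p\approx q$ if, for each of these possibilities and each $Z\in\Sigma$, the face given by $p$ is the $i$-face of an atom in $Z$ just when the face given by $q$ is. There are at most $b(k)$ equivalence classes, so there are adjacent nodes $p\approx q$.

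Let $\Gamma'$ be $\Gamma$ with a loop added at $p$. Take a bundle $N$ over $\Gamma'$ as in Proposition~\ref{prop:rep}, and order its nodes linearly. We have $\At(\Gamma)\subseteq\At(\Gamma')$. Any new atom is the type of a tuple listing a parameter tuple and three nodes $u,c,c'$, where $\lambda(u,c)$ and $\lambda(u,c')$ are the same copy of $p$. Define $\rho:{}^nN\to\At(\Gamma)$ as follows. If $\tp(s)\in\At(\Gamma)$, let $\rho(s)=\tp(s)$. Otherwise, let $c'$ be the later of $c,c'$, and obtain $\rho(s)$ from $\tp(s)$ by changing $\lambda(u,c')$ to $q$ in the same copy of $\Gamma$. Then $\rho(s\circ\sigma)=\rho(s)^\sigma$ for every permutation $\sigma$. Since $p\approx q$, we also have:
\begin{itemize}
\item[$(\dag)$] if $s$ is relevant, $i\in D$, and $Z\in\Sigma$ is $i$-closed, then $\rho(s)\in Z$ iff $\tp(s)$ has the same $i$-face as some atom in $Z$.
\end{itemize}

In the set algebra on $N$, give each variable the value $\rho^{-1}[X]$, where $X$ is its value in $\A(\Gamma)$. We claim that if a subterm has value $Z$ in $\A(\Gamma)$, then a relevant tuple $s$ lies in its value in the set algebra iff $\rho(s)\in Z$. We use induction, noting that relevant tuples are closed under $\equiv_i$ and under $s\mapsto s\circ\sigma$ for the $c_i$ and $s_\sigma$ in $\varepsilon$. Variables, boolean operations, diagonals and permutations are immediate.

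Let $Z=c_iX$. If $s\equiv_is'$ and $\rho(s')\in X$, then $\rho(s')\in Z$, and two uses of $(\dag)$ give $\rho(s)\in Z$. Conversely, if $\rho(s)\in Z$, then by $(\dag)$ we have $\tp(s)\equiv_ix$ for some $x\in X$. By $(*)$ there is $s'\equiv_is$ with $\tp(s')=x$. As $x\in\At(\Gamma)$, we have $\rho(s')=x\in X$.

Let $Z=s_\sigma X$, where $\sigma$ is not a permutation, and take $i\in D\setminus\im\sigma$. For any atom $x$, the $i$-face of $x$ determines $x^\sigma$. So $Z$ is $i$-closed, and by $(\dag)$, $\rho(s)\in Z$ iff $\tp(s)^\sigma\in X$. But $s\circ\sigma$ has fewer than $n$ distinct entries, so $\tp(s)^\sigma=\rho(s\circ\sigma)$. This proves the claim.

A tuple of type $x_0$ is relevant, and $\rho$ maps it to $x_0$. So $\varepsilon$ fails in a set algebra, a contradiction.
\end{proof}

\subsection{Subalgebras with few generators}

\begin{proposition}\label{prop:split}
Let $|I|=1$, and let $J$ be of any finite size. If $\Gamma$ has a $(2^k+1)$-clique, then every $k$-generated subalgebra of the cylindric reduct of $\A(\Gamma,I,J)$ is in $\RCA_n$. If $\Gamma$ has a $(2^{k\cdot n!}+1)$-clique, then every $k$-generated subalgebra of $\A(\Gamma,I,J)$ is in $\RPEA_n$.
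\end{proposition}

\begin{proof}
A tint needs $n$ distinct nodes. So an atom with a tint is given by a pair $(\beta,j)$, where $\beta$ is one of the $n!$ arrangements of the sorts $\sA,\sB,\sC,\sQ_3,\ldots,\sQ_{n-1}$, and $j\in J$. Its faces do not depend on $j$. The other atoms, which we call \emph{plain}, do not depend on $J$ at all.

Given $k$ generators, put $j\approx_\beta j'$ if $(\beta,j)$ and $(\beta,j')$ belong to the same generators. The sets of atoms that do not separate any such pair form a subalgebra $\B$ of the cylindric reduct, because no $d_{il}$ or $c_iX$ separates one. It contains the generators. Let $|J'|=2^k$ and choose surjections $g_\beta:J'\to J/{\approx_\beta}$. Send $X\in\B$ to the element of $\A(\Gamma,I,J')$ consisting of the plain atoms in $X$ and all $(\beta,j')$ with $\{\beta\}\times g_\beta(j')\subseteq X$. This is a boolean embedding that preserves diagonals. It preserves each $c_i$, since the same $i$-faces occur in $X$ and in its image. By Proposition~\ref{prop:rep}, $\A(\Gamma,I,J')$ is representable, so $\B$ is.

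For the second part, replace each $\approx_\beta$ by the intersection of all of them, take $|J'|=2^{k\cdot n!}$, and use the same surjection for all $\beta$. If $\sigma$ is a permutation, then $(\beta,j)^\sigma=(\beta\circ\sigma,j)$. If not, $(\beta,j)^\sigma$ is plain and independent of $j$. So $\B$ is now closed under each $s_\sigma$, and the embedding preserves $s_\sigma$.
\end{proof}

\section{Relation algebras}\label{sec:ra}

We recall Maddux's variety $\RA_5$ \cite{Mad}. In an atomic relation algebra, a \emph{basic matrix} is a map $N$ from $5\times5$ to the atoms with $N(i,i)\leq1'$, $N(j,i)=N(i,j)^\smile$ and $N(i,j)\leq N(i,l)\cmp N(l,j)$. A \emph{$5$-dimensional relational basis} is a set of basic matrices with two properties. First, every atom is $N(0,1)$ for some member $N$. Second, if $N$ is a member, $l\neq i,j$, and $N(i,j)\leq x\cmp y$ for atoms $x,y$, then some member $N'$ agrees with $N$ off $l$ and has $N'(i,l)=x$ and $N'(l,j)=y$. The members of $\RA_5$ are the subalgebras of algebras with such a basis. For finite $n\geq5$, $\RA_n$ and $\SRa n$ are canonical varieties with $\RRA\subseteq\SRa n\subseteq\RA_n\subseteq\RA_5$ \cite[Chapters 12, 13]{HHbook}.

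\subsection{Atom structures from graphs}

\begin{definition}
The atom structure $\R(\Gamma)$ has the identity atom $1'$ and the diversity atoms $e,g,h,w,w'$ and $x_p,y_p,z_p$ ($p\in\Gamma$). All are self-converse. A triple containing $1'$ is consistent iff its other two entries are equal. A triple of diversity atoms is consistent unless it is a permutation of one of these:
\begin{enumerate}
\item[(F1)] $(h,h,h)$ or $(h,h,w)$;
\item[(F2)] $(x_p,g,t)$, where $t\notin\{h,w,y_p\}$;
\item[(F3)] $(x_p,h,z_q)$, where $p\neq q$;
\item[(F4)] $(x_p,x_q,e)$;
\item[(F5)] $(y_p,y_q,e)$, where $p,q$ are not adjacent.
\end{enumerate}
In $\R(\Gamma)^+$, the composition $X\cmp Y$ is the set of atoms that form a consistent triple with an atom of $X$ and an atom of $Y$.
\end{definition}

\begin{lemma}\label{lem:rafunctor}
Lemma~\ref{lem:functor} holds with $\R$ in place of $\At$.
\end{lemma}

\begin{proof}
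Fix three atoms up to their subscripts. The triple is then always consistent, or never, or consistent iff two particular subscripts are equal, or consistent iff two particular subscripts are adjacent. So $\R$ commutes with inverse limits and ultraproducts, and applying a surjective p-morphism to subscripts preserves consistency. Given a consistent triple in the image and a preimage of one entry, we can lift the other two entries so as to keep the required equality or adjacency. So the induced surjection is a p-morphism.
\end{proof}

For $1\leq r<\omega$, let $\psi_r$ be the first-order sentence saying that every element is self-converse and that there are elements $e,g,h,X_0,\ldots,X_{r-1}$ with
\[
0\neq e\leq(g\cmp g)\cdot(h\cmp h),\qquad g\cmp h\leq\sum_l(X_l\cmp h),\qquad(Y_l\cmp Y_l)\cdot e=0\quad(l<r),
\]
where $Y_l=(X_l\cmp g)\cdot(h\cmp h)$.

\begin{proposition}\label{prop:ra5}
If $\chi(\Gamma)\leq r$, then $\R(\Gamma)^+\models\psi_r$. No algebra in $\RA_5$ satisfies $\psi_r$.
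\end{proposition}

\begin{proof}
Cover $\Gamma$ by independent sets $V_l$ ($l<r$). Take $X_l=\{x_p\mid p\in V_l\}$ and the atoms $e,g,h$. The triples $(g,g,e)$ and $(h,h,e)$ are consistent. For every diversity atom $t$, some $(x_p,h,t)$ is consistent, and $g\cmp h$ contains only diversity atoms. By (F1) and (F2), $Y_l\subseteq\{y_p\mid p\in V_l\}$, so (F5) gives $(Y_l\cmp Y_l)\cdot e=0$.

Suppose that an algebra satisfying $\psi_r$ is a subalgebra of one with a $5$-dimensional relational basis. Start with a member $N$ of the basis with $N(0,1)\leq e$. Modify it at $2$ and then at $3$ so that $N(0,2),N(2,1)\leq g$ and $N(0,3),N(3,1)\leq h$. Then $N(2,3)\leq g\cmp h$, so $N(2,3)\leq X_l\cmp h$ for some $l$. Modify $N$ at $4$ so that $N(2,4)\leq X_l$ and $N(4,3)\leq h$. Composing through $2$ and through $3$ gives $N(4,0),N(4,1)\leq Y_l$. Hence $N(0,1)\leq(Y_l\cmp Y_l)\cdot e=0$, which is impossible.
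\end{proof}

\subsection{Representability}

\begin{proposition}\label{prop:raloop}
If $\Gamma$ has a loop, then $\R(\Gamma)^+\in\RRA$.
\end{proposition}

\begin{proof}
Let $\ell$ be a node with a loop. A \emph{network} is a set $N$ with a symmetric labelling of its pairs by atoms, such that $N(s,t)=1'$ iff $s=t$, and every triangle is consistent. Call it \emph{good} if
\[
N(u,u')=e,\quad N(a,u)=N(a,u')=g,\quad N(b,u)=N(b,u')=h
\]
together imply $N(a,b)=z_\ell$.

Let $N$ be good, let $s,t\in N$ (possibly equal), and let $\beta,\gamma$ be diversity atoms with $(\beta,\gamma,N(s,t))$ consistent. We add a new point $v$ with $N(v,s)=\beta$ and $N(v,t)=\gamma$. For $o\in N\setminus\{s,t\}$, consider the two unordered pairs $\{\beta,N(s,o)\}$ and $\{\gamma,N(t,o)\}$, and put
\[
N(v,o)=\begin{cases}
z_\ell&\text{if both are }\{g,h\},\\
y_p&\text{if one is $\{h,h\}$ and the other is }\{x_p,g\},\\
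w'&\text{if one is $\{h,h\}$ and neither has the form }\{x_p,g\},\\
w&\text{otherwise.}
\end{cases}
\]
Among the forbidden triples, $w$ occurs only with $\{h,h\}$, and $w'$ only with pairs $\{x_p,g\}$. So the triangles $vso$ and $vto$ are consistent in all four cases.

A triangle $voo'$ with $o,o'\notin\{s,t\}$ has two labels from the display. It can be forbidden only by (F5), so suppose that $N(v,o)=y_p$, $N(v,o')=y_q$ and $N(o,o')=e$. Without loss of generality, $\gamma=N(t,o)=N(t,o')=h$. If $\beta=g$, then $N(s,o)=x_p$ and $N(s,o')=x_q$, contrary to (F4). So $\beta=x_p=x_q$ and $N(s,o)=N(s,o')=g$. By goodness, $N(s,t)=z_\ell$, and then (F3) gives $p=q=\ell$. Since $\ell$ has a loop, the triangle is consistent.

The extension is good. For only the pairs $vs$ and $vt$ at $v$ can have labels in $\{e,g,h\}$. So $v$ cannot play the role of $u$ or $u'$. If it plays that of $a$ or $b$, then $\{u,u'\}=\{s,t\}$, and the first case of the display applies.

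Iterating from a single point and taking unions, we obtain a network $N$ containing a suitable $v$ for all $s,t,\beta,\gamma$ as above. Every atom occurs as a label (take $s=t$). So $X\mapsto\{(s,t)\mid N(s,t)\in X\}$ is a representation.
\end{proof}

\begin{proposition}\label{prop:rachrom}
\begin{enumerate}
\item If an equation with at most $k$ subterms is valid in $\RRA$, and $\chi(\Gamma)>2^k$, then it holds in $\R(\Gamma)^+$.
\item If $K$ is a complete graph with more than $2^{3k}$ nodes, then for any $\Delta$, every $k$-generated subalgebra of $\R(K\sqcup\Delta)^+$ is in $\RRA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix an assignment. There are adjacent $p,q$ such that $y_p$ and $y_q$ lie in the values of the same subterms. Let $\Gamma'$ be $\Gamma$ with a loop at $p$. Then $\R(\Gamma')$ has the same atoms as $\R(\Gamma)$, and its only possible new consistent triples are the permutations of $(y_p,y_p,e)$. Let $X,Y$ be values of subterms. If such a triple puts an atom in $X\cmp Y$, then $y_p$ is the entry taken from $X$ or from $Y$. Replacing that entry by $y_q$ puts the same atom in $X\cmp Y$ over $\Gamma$. By induction, each subterm has the same value in both algebras. The equation holds over $\Gamma'$ by Proposition~\ref{prop:raloop}, and hence over $\Gamma$.

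(2) There are distinct $p,q\in K$ such that no generator separates $x_p$ from $x_q$, $y_p$ from $y_q$, or $z_p$ from $z_q$. Identifying $p$ with $q$ is a surjective p-morphism onto a graph $\Gamma'$ with a loop. The induced embedding of the representable algebra $\R(\Gamma')^+$ has all the generators in its image.
\end{proof}

\section{Applications}\label{sec:app}

We can now treat the two constructions together. In this section $(\St,\mathsf V)$ is either $(\At,\RPEA_n)$, for some $n,m,I,J$, or $(\R,\RRA)$. By Propositions \ref{prop:chrom} and~\ref{prop:rachrom}, each equation valid in $\mathsf V$ holds in $\St(\Gamma)^+$ whenever $\chi(\Gamma)$ is large enough.

\subsection{Canonical axiomatisations}

The first lemma is the inverse limit argument of \cite{HV,BH}, with a fixed graph added.

\begin{lemma}\label{lem:transfer}
Let $T$ be a finite set of canonical sentences true in $\mathsf V$, and let $K$ be a finite graph. There is a graph $\Delta$ with $\chi(\Delta)=2$ and $\St(K\sqcup\Delta)^+\models T$.
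\end{lemma}

\begin{proof}
By compactness, $T$ follows from a finite set $E$ of equations valid in $\mathsf V$. Choose $b\geq2$ such that $\St(\Gamma)^+\models E$ whenever $\chi(\Gamma)\geq b$. Take $(\Delta_s)$ from Fact~\ref{fact:hv}, with limit $\Delta$. The graphs $K\sqcup\Delta_s$ form an inverse system with limit $K\sqcup\Delta$. By Lemma~\ref{lem:functor} or~\ref{lem:rafunctor}, the algebras $\St(K\sqcup\Delta_s)^+$ form a direct system. They satisfy $E$, so their limit $\B$ satisfies $E$ and hence $T$. Therefore $\B^\sigma\models T$. By Fact~\ref{fact:dual} and the same lemmas, $\B^\sigma\cong\St(K\sqcup\Delta)^+$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $T$ be a finite set of sentences true in $\RPEA_\alpha$, and $E$ a finite set of equations valid in $\SNr\alpha{\alpha+m}$. After renaming indices by a permutation of $\alpha$ that fixes $0,1,2$, there is a finite $n$ with $3\leq n\leq\alpha$ such that $T$ is true in $\RPEA_n$ and $E$ is valid in $\SNr n{n+m}$.
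\end{lemma}

\begin{proof}
We may assume that $\alpha$ is infinite. By compactness, $T$ follows from a finite set $E'$ of equations valid in $\RPEA_\alpha$. Also, each equation in $E$ follows from finitely many $\CA_{\alpha+m}$-axioms and the hypothesis that its variables are $(\alpha+i)$-closed for all $i<m$. Rename so that all indices below $\alpha$ in $T$, $E$, $E'$ and these axioms lie in some finite $n\geq3$.

The map $X\mapsto\{s\in{}^\alpha U\mid s{\restriction}n\in X\}$ embeds the $n$-dimensional set algebra on $U$ in a reduct of the $\alpha$-dimensional one. So $E'$, and hence $T$, holds in $\RPEA_n$. Any $\CA_{n+m}$ satisfies the chosen axioms once $n+i$ is renamed $\alpha+i$. So $E$ holds in $\SNr n{n+m}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha\geq3$ be an ordinal, $1\leq m<\omega$, and $k<\omega$. There is an algebra $\A$ such that
\begin{enumerate}
\item $\A\in\SNr\alpha{\alpha+m}\setminus\SNr\alpha{\alpha+m+1}$;
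\item $\A$ satisfies every canonical sentence true in $\RCA_\alpha$;
\item every $k$-generated subalgebra of $\A$ is in $\RCA_\alpha$.
\end{enumerate}
For finite $\alpha$, there is also an $L_{\PEA_\alpha}$-algebra that satisfies (2) and (3) with $\RPEA_\alpha$ in place of $\RCA_\alpha$, and whose cylindric reduct satisfies (1).
\end{theorem}

\begin{proof}
Let $K$ be the complete graph on $2^k+1$ nodes. Put $r=(m+2)|K|$, and take $|I|=1$ and $|J|=r^m+1$. Consider the theory consisting of
\begin{enumerate}
\item[(a)] the canonical sentences true in $\RCA_\alpha$;
\item[(b)] the equations in $k$ variables valid in $\RCA_\alpha$;
\item[(c)] the equations valid in $\SNr\alpha{\alpha+m}$;
\item[(d)] the sentence saying that there is an $r$-obstruction.
\end{enumerate}
Any model has the required properties, by Proposition~\ref{prop:obs} and because $\RCA_\alpha$ and $\SNr\alpha{\alpha+m}$ are varieties.

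Take a finite part of the theory, and apply Lemma~\ref{lem:finite} to its sentences of kinds (a)--(c). The renaming does not affect (d). In the resulting dimension $n$, Lemma~\ref{lem:transfer} gives $\Delta$ with $\chi(\Delta)=2$ such that $\A(K\sqcup\Delta,I,J)$ satisfies the chosen sentences of kind (a). This algebra satisfies those of kind (b) by Proposition~\ref{prop:split}, and those of kind (c) by Proposition~\ref{prop:neat}. Since $\chi(K\sqcup\Delta)=|K|$, it satisfies (d) by Lemma~\ref{lem:hasobs}. Interpreting the remaining symbols arbitrarily gives a model of the finite part. By compactness, the whole theory has a model.

For the last statement, take $|K|=2^{k\cdot\alpha!}+1$ and $n=\alpha$, use $\RPEA_\alpha$ in (a) and (b), and apply the second part of Proposition~\ref{prop:split}.
\end{proof}

\begin{theorem}\label{thm:df}
Let $\alpha\geq3$ and $1\leq m<\omega$, and let $\Theta$ be a finite set of sentences true in $\RPEA_\alpha$. There is an $L_{\PEA_\alpha}$-algebra that satisfies all instances of members of $\Theta$ and all canonical sentences true in $\RPEA_\alpha$, whose cylindric reduct is in $\SNr\alpha{\alpha+m}$, and whose diagonal-free reduct is not representable.
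\end{theorem}

\begin{proof}
$\Theta$ follows from finitely many equations valid in $\RPEA_\alpha$, say of size at most $k$. Renaming preserves size and validity, so all instances of members of $\Theta$ follow from valid equations of size at most $k$. Let $K$ be the complete graph on $b(k)+1$ nodes. Put $r=(m+2)|K|$, and take $|I|=r^m+1$ and $|J|=1$.

Repeat the proof of Theorem~\ref{thm:main} with three changes. In (a), take the canonical sentences true in $\RPEA_\alpha$. In (b), take the equations of size at most $k$ valid in $\RPEA_\alpha$. In (d), require a flat obstruction. The algebra $\A(K\sqcup\Delta,I,J)$ satisfies the chosen equations of kind (b) by Proposition~\ref{prop:chrom}, whatever the value of $n$. It satisfies (d) by Lemma~\ref{lem:hasobs}. So the theory has a model, and by Proposition~\ref{prop:obs} its diagonal-free reduct is not representable.
\end{proof}

\begin{theorem}\label{thm:ra}
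For each $k<\omega$, there is a relation algebra outside $\RA_5$ that satisfies every canonical sentence true in $\RRA$ and has all its $k$-generated subalgebras in $\RRA$.
\end{theorem}

\begin{proof}
We may assume that $k\geq3$, so that the relation algebra axioms are $k$-variable equations. Let $K$ be the complete graph on $r=2^{3k}+1$ nodes. Take the theory consisting of $\psi_r$, the canonical sentences true in $\RRA$, and the $k$-variable equations valid in $\RRA$. By Lemma~\ref{lem:transfer} and Propositions \ref{prop:ra5} and~\ref{prop:rachrom}(2), each finite part holds in some $\R(K\sqcup\Delta)^+$. So the theory has a model, which is not in $\RA_5$ by Proposition~\ref{prop:ra5}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\alpha\geq3$ and $1\leq m<\omega$, and let $T$ be a set of first-order sentences. Suppose that one of the following holds.
\begin{enumerate}
\item The models of $T$ in $\SNr\alpha{\alpha+m}$ form a class lying between $\RCA_\alpha$ and $\SNr\alpha{\alpha+m+1}$.
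\item $T$ axiomatises $\RL$, where $L_{\Df_\alpha}\subseteq L\subseteq L_{\PEA_\alpha}$.
\item The relation algebras satisfying $T$ form a class lying between $\RRA$ and $\RA_5$.
\end{enumerate}
Then $T$ has infinitely many non-canonical members. In cases (1) and (2), they are not all instances of finitely many sentences. In cases (1) and (3), if they are all universal sentences, there is no finite bound on the number of variables in them.

In particular, $\RCA_\alpha$ and $\SNr\alpha{\alpha+m+1}$ are barely canonical, and so are $\RA_n$ and $\SRa n$ for $5\leq n<\omega$.
\end{corollary}

\begin{proof}
In each case $T$ is true in the representable algebras. In cases (1) and (3), finitely many such sentences follow from finitely many valid equations. So they, and in case (1) all their instances, follow from the valid equations in $k$ variables, for some $k$. A universal sentence in $k$ variables holds in an algebra if it holds in all $k$-generated subalgebras. So if any of the conclusions failed, the algebra from Theorem~\ref{thm:main} or~\ref{thm:ra}, for a suitable $k$, would satisfy $T$. This contradicts the hypothesis. In case (2), $T$ is true in $\RPEA_\alpha$, and we use the $L$-reduct of the algebra from Theorem~\ref{thm:df}.
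\end{proof}

\subsection{Completions and atom structures}

For a class $\mathsf W$ of BAOs, $\mathsf{Str}\,\mathsf W$ is the class of atom structures whose complex algebras are in $\mathsf W$. It is known to be non-elementary for $\RRA$ \cite[Chapter 14]{HHbook} and for $\RCA_n$ \cite{HH09}. The second half of the next proof follows those arguments.

\begin{theorem}\label{thm:compl}
Let $\mathsf W$ be a class, closed under isomorphism, such that either $\RRA\subseteq\mathsf W\subseteq\RA_5$, or $\RCA_n\subseteq\mathsf W\subseteq\SNr n{n+2}$ for some finite $n\geq3$. Then some atomic representable algebra has its completion outside $\mathsf W$, and $\mathsf{Str}\,\mathsf W$ is not elementary.
\end{theorem}

\begin{proof}
In the first case let $\St=\R$. In the second let $\St$ be the cylindric reduct of $\At$, with $m=1$, $|I|=7$ and $|J|=1$. Then $\St(\Gamma)^+$ is representable whenever $\chi(\Gamma)=\infty$. It is outside $\mathsf W$ whenever $\chi(\Gamma)\leq2$, by Proposition~\ref{prop:ra5}, or by Lemma~\ref{lem:hasobs} and Proposition~\ref{prop:obs} with $r=6$.

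Let $\Gamma$ consist of pairwise disjoint edges $E_0,E_1,\ldots$, and let $\Gamma_s$ be obtained by collapsing all the $E_t$ with $t\geq s$ to one node with a loop. The map $\Gamma\to\Gamma_s$ is a surjective p-morphism, and it factors through $\Gamma_{s+1}$. So the representable algebras $\St(\Gamma_s)^+$ embed as an increasing chain of subalgebras of $\St(\Gamma)^+$. Their union $\B$ is representable. An atom of $\St(\Gamma)$ mentions only finitely many nodes of $\Gamma$, so for large $s$ it is the only preimage of its image in $\St(\Gamma_s)$. Hence $\B$ contains every singleton. So $\B$ is atomic, and its completion is $\St(\Gamma)^+\notin\mathsf W$.

By Erd\H os's theorem \cite{Erd}, there are finite graphs whose girth and chromatic number are both arbitrarily large. Taking disjoint unions gives, for each $k$, a graph $G_k$ of girth at least $k$ with $\chi(G_k)=\infty$. So $\St(G_k)\in\mathsf{Str}\,\mathsf W$. A non-principal ultraproduct $G$ of the $G_k$ has no cycles, so $\chi(G)\leq2$ and $\St(G)\notin\mathsf{Str}\,\mathsf W$. By Lemma~\ref{lem:functor} or~\ref{lem:rafunctor}, $\St(G)$ is isomorphic to an ultraproduct of the $\St(G_k)$.
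\end{proof}

\section{Conclusion}\label{sec:end}

Bare canonicity begins as soon as two extra dimensions are required, and for cylindric algebras it recurs at each later level of the neat embedding hierarchy, in finite and infinite dimensions alike. Some questions remain. For relation algebras we have not shown that $\RA_{n+1}$ needs infinitely many non-canonical axioms relative to $\RA_n$ when $n\geq5$, nor the corresponding statement for $\SRa n$. Our result on the number of variables relies on diagonals, and we do not know whether it holds for diagonal-free algebras. Finally, we have not considered the relativised set algebras, or the infinite-dimensional polyadic algebras with infinitary operations, that are also mentioned in \cite{BH}.

\end{document}
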